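\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rl}[1]{R\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ext}{ext}
\newcommand{\id}{\mathrm{id}}
\newcommand*{\head}[1]{\subsubsection*{\mathversion{bold}#1}}
\newcommand*{\subhead}[1]
 {\addvspace\medskipamount\noindent{\mathversion{bold}\bfseries\itshape #1\/}}
\newenvironment*{claim}[1][]
 {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]\itshape}{\end{trivlist}}
\newenvironment*{demo}[1][]
 {\begin{trivlist}\item[\hskip\labelsep{\itshape #1}]}{\end{trivlist}}

\begin{document}

\title{\large\bfseries On the separating power of homotopy invariants
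       of finite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Two maps of a compact CW-complex to a connected CW-complex with finitely
generated homology groups are shown to be distinguished by an invariant of
finite degree if and only if they are distinguished by a map to a nilpotent
space. For nilpotent targets, partially defined invariants of uniformly
bounded order distinguish homotopy classes, with no compactness or finite
generation assumed. Both results come from a formula for the order of an
invariant in terms of the loop group.
\end{abstract}


\head{\S~1. Introduction}

Spaces, simplicial sets, maps and homotopies are based by default.
Throughout, $X$ and $Y$ are CW-complexes and $Y$ is connected. The letter $p$
denotes a prime, $\Z_p=\Z/p\Z$, and $R$ is one of the rings $\Z$, $\Z_p$. A
connected CW-complex is \emph{$p$-finite} if all its homotopy groups are
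finite $p$-groups.

\subhead{Degree and order.}
According to Podkorytov \cite{P}, an invariant $f\colon[X,Y]\to V$ with values
in an abelian group has \emph{degree} at most $r$, $\Deg f\le r$, if
\begin{equation}\label{deg}
f([a])=l(C_0(a^r))
\end{equation}
for some homomorphism $l\colon\Hom(C_0(X^r),C_0(Y^r))\to V$. Here $a^r$ is the
Cartesian power of $a\colon X\to Y$, and $C_0$ denotes unreduced integral
$0$-chains.

We also need a wider notion. Let $\Rl S$ be the free $R$-module on a set $S$.
Following \cite{sim}, we call its elements \emph{ensembles}. The \emph{mass}
of an ensemble is the sum of its coefficients. An ensemble $\sum n_ia_i$ of
maps $X\to Y$ is \emph{$r$-null} if
$$
\sum_in_i\,(a_i(x_1),\dots,a_i(x_r))=0\quad\text{in }\Rl{Y^r}
\qquad\text{for all }x_1,\dots,x_r\in X.
$$
A \emph{partial invariant} is a function $f\colon U\to V$, where
$U\subseteq[X,Y]$ and $V$ is an $R$-module. It has \emph{order} at most $r$,
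$\ord_Rf\le r$, if $\sum n_if([a_i])=0$ for each $r$-null ensemble with all
$[a_i]\in U$. If the ring is not mentioned, it is $\Z$. For $U=[X,Y]$, we have
$\ord_\Z f\le\Deg f$, and $\ord_{\Z_p}f=\Deg f$ if $V=\Z_p$ (Lemma~2.1). We say
that $f$ \emph{distinguishes} $u_1$ and $u_2$ if they lie in $U$ and
$f(u_1)\ne f(u_2)$.

\subhead{Main results.}
By the main theorem of \cite{P}, finite-degree invariants with values in the
groups $\Z_p$ distinguish all elements of $[X,Y]$ if $X$ is compact and
connected and $Y$ is nilpotent with finitely generated homotopy groups. We
drop nilpotency and determine exactly what such invariants distinguish.

\begin{claim}[1.1. Theorem.]
Suppose that $X$ is compact and the groups $H_q(Y;\Z)$ are finitely generated.
For $u_1,u_2\in[X,Y]$, the following conditions are equivalent:

\textup{(a)} for some $p$, an invariant $[X,Y]\to\Z_p$ of finite degree
distinguishes them;

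\textup{(b)} a partial invariant of finite order, with values in some abelian
group, distinguishes them;

\textup{(c)} $[h]\circ u_1\ne[h]\circ u_2$ for some map $h$ of $Y$ to a
nilpotent connected CW-complex.

\noindent
Conditions \textup{(b)} and \textup{(c)} are equivalent without the assumption
on homology.
\end{claim}

This applies to every connected compact $Y$. Taking $h=\id$, we recover
\cite[Theorem~1.1]{P}, now for disconnected $X$ as well, and thus for free
homotopy classes. Our proof does not use that theorem.

The examples \cite[1.5, 1.6]{P} show that, for everywhere defined invariants,
the degree needed to distinguish two classes can be unbounded even for fixed
$X$ and $Y$, and that finite generation cannot be omitted. For partial
invariants, both obstacles disappear, and compactness is not needed either.

\begin{claim}[1.2. Theorem.]
For any $n$ and $c$, there is a number $r$ with the following property. Suppose
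that $\dim X\le n$ and that the action of $\pi_1(Y)$ on each $\pi_q(Y)$,
$1\le q\le n$, is nilpotent of class at most $c$. Then any two elements of
$[X,Y]$ are distinguished by a partial invariant of order at most $r$. It can
be chosen of the form \eqref{deg} with $V=\Q/\Z$.
\end{claim}

By \cite[Theorem~1.2]{P}, all invariants $[X,Y]\to\Z_p$ have finite degree if
$X$ is compact and $Y$ is $p$-finite. We prove a converse and bound the degree.

\begin{claim}[1.3. Theorem.]
Let $X$ be compact and $f\colon[X,Y]\to\Z_p$ be an invariant.

\textup{(a)} Suppose that the groups $H_q(Y;\Z_p)$ are finite. Then $f$ has
finite degree if and only if it factors through the function $[X,Y]\to[X,Y']$
induced by a map to a $p$-finite complex $Y'$.

\textup{(b)} If $Y$ is $p$-finite, then
$\Deg f\le C\lceil\log_p|[X,Y]|\rceil$, where $C$ depends only on $p$, $Y$ and
$\dim X$.
\end{claim}

The logarithmic growth in (b) cannot be improved (\S~11).

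\subhead{A formula for the order.}
Choose a free simplicial group $G$, in the sense of Kan, whose classifying
space is homotopy equivalent to $Y$; the loop group of $Y$ is an example. We
call $G$ a \emph{free model} of $Y$. As the classifying space we use the
diagonal $B=BG$ of the nerve, so $B_n=G_n^n$, and we identify $Y$ with $|B|$.
A simplicial map $c\colon K\to B$ is an element of the group
$$
P(K)=\prod_\sigma B_{\dim\sigma},
$$
where $\sigma$ runs over the non-degenerate simplices of $K$. This group is a
product of free groups. For a group $P$, let $I(P)\subseteq\Rl P$ be the
augmentation ideal. A \emph{polyhedron} is a finite simplicial complex with
linearly ordered vertices, viewed as a simplicial set.

\begin{claim}[1.4. Theorem.]
Let $X=|K|$ for a polyhedron $K$, and let $f\colon U\to V$ be a partial
invariant. Then $\ord_Rf\le r$ if and only if $\sum n_if([c_i])=0$ for all
simplicial maps $c_i\colon K\to B$ and $n_i\in R$ such that $[c_i]\in U$ and
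$\sum n_ic_i\in I(P(K))^{r+1}$.
\end{claim}

Algebraic descriptions of the order were known in the stable range \cite{sta},
for $X=S^1$ \cite[Theorem~12.2]{cir}, and for a variant of order $1$
\cite{str}.

For a free group $F$, put $D_kF=\{g\in F:g-1\in I(F)^k\}$. This is the lower
central series $\gamma_kF$ if $R=\Z$, and the Zassenhaus series if $R=\Z_p$.
The spaces
$$
Y_s=|B(G/D_{s+1}G)|,\qquad s\ge0,
$$
form a tower under $Y$.

\begin{claim}[1.5. Theorem.]
Let $u_1,u_2\in[X,Y]$.

\textup{(a)} If $X$ is compact and $u_1$, $u_2$ have the same image in
$[X,Y_r]$, then no partial invariant with $\ord_R\le r$ distinguishes them.

\textup{(b)} If $u_1$, $u_2$ have different images in $[X,Y_s]$, then some
partial invariant with $\ord_R\le2^{s-1}$ distinguishes them.
\end{claim}

Theorems 1.4 and 1.5 are proved in \S\S~3--9, and Theorems 1.1--1.3 are deduced
in \S\S~10--12. The main step is claim~8.1.

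\subhead{Homotopy similarity.}
Let $X$ be compact and $R=\Z$. By \cite[Theorem~7.3]{sim}, two classes are
\emph{$r$-similar} in the sense of that paper if and only if they carry
ensembles of mass $1$ whose difference is $r$-null. Equivalently, no partial
invariant of order at most $r$ distinguishes them (consider the invariant with
values in $\Z\langle\{u_1,u_2\}\rangle$ modulo the images of $r$-null
ensembles).

It is conjectured in \cite[\S~1]{sim} that a map is $r$-similar to the constant
one if and only if it lifts to the classifying space of $\gamma_{r+1}G$, that
is, becomes null-homotopic in $Y_r$. The case $X=S^1$ is
\cite[Theorem~11.2]{cir}. Theorem~1.5 proves ``if'' for all $r$ and ``only if''
for $r\le2$. The next claim, with $m=r-1$, disproves ``only if'' for each
$r\ge4$.

\begin{claim}[1.6.]
For each $m\ge3$, there are a complex $Y$ and a map $S^1\times S^1\to Y$ that
is $(2m-2)$-similar to the constant map and is not null-homotopic in $Y_{m+1}$.
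\end{claim}

We leave open the case $r=3$ and the best bound in Theorem~1.5(b).

\subhead{A non-nilpotent example.}
The group $\pi_1(\mathbb RP^2)$ is abelian and acts trivially on
$\pi_6(\mathbb RP^2)\cong\Z/12\Z$, in contrast with \cite[1.3, 1.4]{P}.
Nevertheless, we have the following.

\begin{claim}[1.7.]
No partial invariant of finite order distinguishes an element of order $3$ in
$\pi_6(\mathbb RP^2)$ from zero.
\end{claim}

Claims 1.6 and 1.7 are proved in \S~13.


\head{\S~2. Preliminaries}

A function from a set $S$ to an $R$-module is tacitly extended to $\Rl S$ by
linearity. Composition with fixed maps on either side takes $r$-null ensembles
to $r$-null ones. Hence pulling a partial invariant back along a function
$[X',Y']\to[X,Y]$ induced by maps does not increase its order. In particular,
we may replace $X$ and $Y$ by homotopy equivalent complexes.

\begin{claim}[2.1. Lemma.]
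If a partial invariant $f\colon U\to V$ has the form \eqref{deg}, then
$\ord_\Z f\le r$. If $R=\Z$ and $V$ is divisible, or if $R=V=\Z_p$, then $f$
has the form \eqref{deg} if and only if $\ord_Rf\le r$.
\end{claim}

\begin{demo}[Proof.]
An ensemble is $r$-null if and only if the linear map $a\mapsto C_0(a^r)$ sends
it to zero in $\Hom(C_0(X^r),C_0(Y^r))\otimes R$. It remains to note that, in
the two cases named, $V$ is an injective $R$-module.
\qed
\end{demo}

\subhead{Quoted results.}
Besides the basic theory of simplicial groups \cite{May}, we use the following.

(A) Let $F$ be a free group and $M=F_{\mathrm{ab}}\otimes R$. Then
$\bigoplus_kI(F)^k/I(F)^{k+1}$ is the tensor algebra $T(M)$. The series $D_kF$
is central, and $\bigoplus_kD_kF/D_{k+1}F$ is the free Lie algebra on $M$ for
$R=\Z$ and the free restricted Lie algebra on $M$ for $R=\Z_p$ (Magnus, Witt,
Zassenhaus; see \cite{Pas}).

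(B) A nilpotent connected CW-complex with finitely generated homotopy groups
is homotopy equivalent to one with finite skeleta \cite[\S~4.5]{MP}. A
CW-complex with one vertex has a free model with one non-degenerate generator
of dimension $n-1$ for each $n$-cell, $n\ge1$ \cite{Kan}.

(C) For $R=\Z$ and each $q$, the map $H_q(Y;\Z)\to\{H_q(Y_s;\Z)\}_s$ is an
isomorphism of pro-groups \cite[Ch.~III, \S~6; Ch.~IV, \S\S~4, 5]{BK}.


\head{\S~3. Group algebras and filtered functions}

Fix a number $r$. Let $P$ and $P'$ be groups. A function
$\kappa\colon P\to\Rl{P'}$ is \emph{filtered} if
$\kappa(I(P)^k)\subseteq I(P')^k$ for all $k\le r+1$. \emph{Word maps} form the
least class of functions between groups that contains the homomorphisms and is
closed under composition, pointwise product and pointwise inversion. They send
$1$ to $1$. A function to a finite product is a word map if its components are.

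\begin{claim}[3.1. Lemma.]
Constant functions and word maps are filtered. Linear combinations,
compositions and pointwise products of filtered functions are filtered.
\end{claim}

\begin{demo}[Proof.]
Homomorphisms and inversion preserve the powers of $I$. The pointwise product
of $\kappa_1$ and $\kappa_2$ is the composition of the diagonal homomorphism,
$\kappa_1\otimes\kappa_2$ and the multiplication of $\Rl{P'}$. It is filtered
because
\begin{equation}\label{prod}
I(P_1\times P_2)^k=\sum_{i+j=k}I(P_1)^i\otimes I(P_2)^j
\end{equation}
for any groups $P_1$, $P_2$. The other assertions are immediate.
\qed
\end{demo}

Now let $P=\prod P_\sigma$ be a possibly infinite product, each $P_\sigma$
being a finite product of free groups. Let $J^k=J^k(P)\subseteq\Rl P$ consist
of the elements whose projection to each finite subproduct $P_\Lambda$ lies in
$I(P_\Lambda)^k$. If the product is finite, then $J^k=I(P)^k$. We have
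$J^iJ^j\subseteq J^{i+j}$. By (A) and \eqref{prod}, the modules
$\Rl{P_\Lambda}/I(P_\Lambda)^k$ are free, so $\Rl P/J^k$ is a torsion-free
$R$-module. For $x,y\in P$, we have $x-y\in J^k$ if and only if the components
of $x$ and $y$ in each free factor are congruent modulo $D_k$. We then write
$x\equiv y\pmod{D_k}$.

\begin{claim}[3.2. Lemma \textmd{(cf.\ {\cite[Lemma~7.1]{P}})}.]
If $A\in\Rl P$ projects to zero in each subproduct of at most $r$ factors
$P_\sigma$, then $A\in J^{r+1}$.
\end{claim}

\begin{demo}[Proof.]
We may assume the product finite. Then
$$
\Rl P=\bigotimes_\sigma(R\oplus I(P_\sigma))
=\bigoplus_\Lambda\bigotimes_{\sigma\in\Lambda}I(P_\sigma).
$$
By assumption, the components of $A$ with $|\Lambda|\le r$ vanish. The other
summands lie in $I(P)^{r+1}$.
\qed
\end{demo}

A function from a subset $S\subseteq P$ to an $R$-module has \emph{weight} at
most $d$ if it annihilates $\Rl S\cap J^{d+1}$. This can be tested on finite
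subsets of $S$.

\begin{claim}[3.3. Lemma.]
If $\phi_1,\phi_2\colon S\to R$ have weights at most $d_1$, $d_2$, then
$\phi_1\phi_2$ has weight at most $d_1+d_2$. If $t\colon S\to R$ has weight at
most $d$, then $\binom tk\colon S\to R$ has weight at most $kd$. (For $R=\Z_p$,
the values of $t$ are represented by $0,\dots,p-1$.)
\end{claim}

\begin{demo}[Proof.]
Assume $S$ finite. The kernels of the maps
$\Rl S\to\Rl{P_\Lambda}/I(P_\Lambda)^{d_i+1}$ are direct summands of $\Rl S$
and decrease as $\Lambda$ grows. Hence, for some finite $\Lambda$, they equal
$\Rl S\cap J^{d_i+1}$, $i=1,2$. The fraction field of $R$ is an injective
$R$-module. So $\phi_i$ is induced by a function from $P_\Lambda$ to this field
that annihilates $I(P_\Lambda)^{d_i+1}$. By \eqref{prod}, the product of these
two functions annihilates $I(P_\Lambda)^{d_1+d_2+1}$. This proves the first
assertion.

It follows that $k!\binom tk$ has weight at most $kd$. We can cancel $k!$
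unless $R=\Z_p$ and $k\ge p$, and in that case $\binom tk=0$.
\qed
\end{demo}


\head{\S~4. Homotopy classes as orbits}

For any simplicial group $G$, let $E=EG$ be the simplicial group with
$E_n=G_n^{n+1}$ and $(\delta^*h)_i=\delta^*(h_{\delta(i)})$ for monotone
$\delta\colon[m]\to[n]$. The group $G$ lies in $E$ diagonally, and $B=E/G$. The
projection, a principal fibration, is
$$
\pr\colon E\to B,\qquad
(h_0,\dots,h_n)\mapsto(h_0h_1^{-1},\dots,h_{n-1}h_n^{-1}).
$$
The group $E$ acts on $B$ from the left:
\begin{equation}\label{act}
(h\cdot y)_i=h_{i-1}y_ih_i^{-1}.
\end{equation}
The simplicial set $B$ has one vertex, whose degeneracies are the elements
$1\in B_n$. For $y\in B_n$, let $y^{(i)}\in E_n$ be the lift of $y$ whose $i$th
coordinate is $1$. The functions $\pr$ and $y\mapsto y^{(i)}$ are word maps.
Hence so are the action and the simplicial operators of $B$.

\begin{claim}[4.1. Lemma.]
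Each boundary $\partial\Delta^n\to E$ and each horn $\Lambda^n_k\to B$
(unbased) has a filler that is given by a word map in the prescribed faces.
In particular, $E$ is contractible and $B$ is a Kan complex.
\end{claim}

\begin{demo}[Proof.]
Moore's filler of a horn in a simplicial group \cite[Theorem~17.1]{May} is a
word map. Prescribing the boundary of $h\in E_n$, $n\ge1$, means prescribing,
for each $i$, the faces $d_jh_i$ with $j\ne i$. They form a horn in $G$, which
we fill. For $n=0$, take the filler $1$.

Given a horn $\Lambda^n_k\to B$, lift each of its faces so that the coordinate
at the vertex $k$ is $1$. The lifts form a horn in $E$. Fill it and apply
$\pr$.
\qed
\end{demo}

For a simplicial set $K$, let $Z(K)\subseteq P(K)$ be the set of simplicial
maps $K\to B$, and $\Gamma(K)$ be the group of based simplicial maps $K\to E$.
This group acts on $P(K)$ by \eqref{act} and preserves $Z(K)$. Put $X=|K|$.

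\begin{claim}[4.2. Lemma.]
\textup{(a)} The function $c\mapsto[c]$ identifies $[X,|B|]$ with the set of
orbits of $\Gamma(K)$ on $Z(K)$.

\textup{(b)} Let $G$ be a free model of $Y$. If $\bar c\colon K\to
B(G/D_{s+1}G)$ represents the image of $u\in[X,Y]$ in $[X,Y_s]$, then $\bar c$
is the reduction of a representative of $u$.
\end{claim}

\begin{demo}[Proof.]
(a) Since $B$ is a Kan complex, all classes and homotopies can be represented
simplicially. Since $E$ is contractible, $g\cdot c\sim c$ for $g\in\Gamma(K)$.
The map $E\times B\to B\times B$, $(h,y)\mapsto(y,h\cdot y)$, is a Kan
fibration, because its pullback along the surjection $\pr\times\id$ is
isomorphic to $\id\times\pr\colon E\times E\to E\times B$. If $c\sim c'$, lift
the homotopy from $(c,c)$ to $(c,c')$, relative to the basepoint, starting at
$(1,c)$. It ends at a pair $(g,c)$ with $g\cdot c=c'$.

(b) The map $EG\to E(G/D_{s+1}G)$ is an epimorphism of contractible simplicial
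groups, hence a trivial fibration. So it induces an epimorphism of the groups
$\Gamma(K)$. Apply (a) to $G/D_{s+1}G$.
\qed
\end{demo}

From now on, $G$ is a free model of $Y$. By Lemma~4.2, classes $u$ and $[c]$
have the same image in $[X,Y_s]$ if and only if $u$ has a representative
congruent to $c$ modulo $D_{s+1}$.

\begin{claim}[4.3. Lemma.]
The spaces $Y_s$ are nilpotent. If the modules $H_q(Y;R)$ are finitely
generated, then $Y_s$ has finitely generated homotopy groups for $R=\Z$ and is
$p$-finite for $R=\Z_p$.
\end{claim}

\begin{demo}[Proof.]
By (A), $Y_k\to Y_{k-1}$ is a principal fibration with the connected fibre
$|B(D_kG/D_{k+1}G)|$, and $Y_0$ is a point. This gives nilpotency. The
simplicial $R$-module $D_kG/D_{k+1}G$ is obtained from
$M=G_{\mathrm{ab}}\otimes R$ by applying degreewise a functor that preserves
finite generation. Since $\pi_qM=H_{q+1}(Y;R)$, the assumption implies that $M$
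is homotopy equivalent to a simplicial module that is free of finite rank in
each degree. Functors applied degreewise preserve simplicial homotopies. So the
homotopy groups of the fibres are finitely generated $R$-modules.
\qed
\end{demo}


\head{\S~5. From null ensembles to the ideal $J^{r+1}$}

\begin{claim}[5.1.]
Let $K$ be any simplicial set and $\sum_{i=1}^mn_ia_i$ be an $r$-null ensemble
of maps $|K|\to|B|$. Then there are $c_i\in Z(K)$ such that $|c_i|\sim a_i$ and
$\sum n_ic_i\in J^{r+1}(P(K))$.
\end{claim}

The first half of the proof adapts \cite[Lemma~8.2]{P}. In the second, word
maps do the work of the harmonic cofibrations of \cite[\S~6]{P}.

\begin{demo}[Proof.]
Since $|K|$ is compactly generated, the $a_i$ form a map
$a\colon|K|\to|B^m|$. Let $W\subseteq B^m$ be the least simplicial subset whose
realization contains the image of $a$, and $b_i\colon W\to B$ be the
projections. Each simplex $w$ of $W$ is obtained by a simplicial operator from
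the carrier of some point $a(x)$. If $a_i(x)=a_j(x)$, then $b_i(w)=b_j(w)$,
because realization preserves equalizers. Thus, for any simplices
$w_1,\dots,w_r$ of $W$, there are points $x_1,\dots,x_r$ such that the function
$i\mapsto(b_i(w_1),\dots,b_i(w_r))$ factors through
$i\mapsto(a_i(x_1),\dots,a_i(x_r))$. By Lemma~3.2,
$\sum n_ib_i\in J^{r+1}(P(W))$.

Let $\hat W\supseteq W$ be the Kan complex obtained by repeatedly attaching
simplices along all horns. Extend each $b\colon W\to B$ to
$\hat b\colon\hat W\to B$ by the fillers of Lemma~4.1. Choose a simplicial map
$j\colon K\to\hat W$ with $|j|\sim a$ in $|\hat W|$, and put
$c_i=\hat b_i\circ j$. Then $|c_i|\sim a_i$. Each coordinate of $\hat b\circ j$
is given by a word map in finitely many coordinates of $b$. These word maps
define a function $P(W)\to P(K)$, which preserves $J^{r+1}$ by Lemma~3.1.
\qed
\end{demo}

\begin{claim}[5.2. Corollary.]
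Let $X=|K|$ and $f\colon U\to V$ be a partial invariant. If the function
$c\mapsto f([c])$ on $\{c\in Z(K):[c]\in U\}$ has weight at most $r$, then
$\ord_Rf\le r$.
\qed
\end{claim}


\head{\S~6. Linearization of a simplex}

In \S\S~6 and 7, $r\ge1$. By Lemma~3.1, the ideals $I(B_n)^k$ form a simplicial
submodule $I^kB\subseteq\Rl B$. We define $I^kE\subseteq\Rl E$ similarly. A
simplicial module is \emph{acyclic} if all its homotopy groups vanish.

\begin{claim}[6.1. Lemma.]
For $k\ge2$, the simplicial modules $I^kB$ and $I^kB/I^{k+1}B$ are acyclic.
\end{claim}

\begin{demo}[Proof.]
They are the diagonals of bisimplicial modules whose rows are the analogous
modules for the constant groups $G_n$. So we may assume that $G$ is a constant
free group $F$. Put $M=F_{\mathrm{ab}}\otimes R$. By (A) and \eqref{prod},
$\bigoplus_kI^kB/I^{k+1}B$ is the bar construction $[n]\mapsto T(M)^{\otimes
n}$. Its homotopy is $\Tor^{T(M)}_*(R,R)$, which consists of $R$ in dimension
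$0$, with $k=0$, and $M$ in dimension $1$, with $k=1$. Thus the quotients with
$k\ge2$ are acyclic.

The homology $H_*(F;R)$ also consists of $R$ and $M$, and the projection
$\Rl B\to\Rl B/I^2B$ induces the identity on them. So $I^2B$ is acyclic. The
assertion for $I^kB$ follows by induction.
\qed
\end{demo}

\begin{claim}[6.2. Lemma.]
There are filtered functions $\xi\colon B_n\to\Rl{E_n}$, $n\ge0$, commuting
with the face operators, such that $\xi(y)$ has mass $1$, $\xi(1)=1$, and the
function
$$
\lambda\colon B_n\to\Rl{B_n},\qquad\lambda(y)=\xi(y)\cdot y,
$$
annihilates $I(B_n)^2$.
\end{claim}

\begin{demo}[Proof.]
By the Dold--Kan correspondence, a degreewise free acyclic simplicial module is
contractible and is a projective object. So Lemma~6.1 gives a decomposition
$$
I^2B=C^2\oplus\dots\oplus C^{r+1},\qquad
I^kB=C^k\oplus\dots\oplus C^{r+1}\quad(2\le k\le r+1),
$$
into contractible projective simplicial modules. The map
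$\pr\colon I^kE\to I^kB$ is surjective, since $y\mapsto y^{(0)}$ is a word map.
Lifting each $C^k$ to $I^kE$, we get a simplicial homomorphism
$t\colon I^2B\to I^2E$ with $\pr\circ\,t=\id$ and $t(C^k)\subseteq I^kE$.

The module $I^2B$ is contractible and is degreewise a direct summand of
$\Rl B$. Hence there is a simplicial linear retraction
$\theta\colon\Rl B\to I^2B$. (On normalized chains, take
$\partial H\theta_0+H\theta_0\partial$, where $H$ is a contraction and
$\theta_0$ is a degreewise retraction.) Since $I^2B$ vanishes in dimension $0$,
we have $\theta(1)=0$ in all dimensions.

Next we distribute $I^2B$ among the vertices of a simplex. Let $C$ be one of
the $C^k$, and $H$ be a contraction of its normalized complex $NC$. Identify
$C_n$ with the module of chain maps $z\colon N\Delta^n\to NC$. Let $p_i$ be the
projector of $N\Delta^n$ that keeps the faces with the least vertex $i$ and
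kills the other faces. Define linear maps $\Psi_i\colon C_n\to C_n$,
$0\le i\le n$, by
$$
\Psi_i(z)=\partial Hzp_i+Hzp_i\partial.
$$
Then $\sum_i\Psi_i=\id$. For an injective monotone $\delta\colon[m]\to[n]$, we
have $\delta^*\Psi_i=\Psi_j\delta^*$ if $i=\delta(j)$, and $\delta^*\Psi_i=0$
if $i$ is not a value of $\delta$. Let $\Psi_i$ act on $I(B_n)^2$ summand by
summand.

Put $T_i=t\Psi_i\theta\colon\Rl{B_n}\to I(E_n)^2$ and
$$
\xi(y)=1-\sum_{i=0}^nT_i(y)\,(y^{(i)})^{-1}.
$$
The $T_i$ are filtered, so $\xi$ is filtered by Lemma~3.1. Clearly, $\xi(y)$
has mass $1$ and $\xi(1)=1$. Commutation with the face operators follows from
the above property of $\Psi_i$ and the equality
$\delta^*(y^{(\delta(j))})=(\delta^*y)^{(j)}$. Finally,
$h(y^{(i)})^{-1}\cdot y=\pr(h)$ for $h\in E_n$. Therefore
$$
\lambda(y)=y-\sum_i\pr T_i(y)=y-\theta(y),
$$
and this annihilates $I(B_n)^2$.
\qed
\end{demo}


\head{\S~7. Independent linearization of distant simplices}

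Let $L$ be a polyhedron. In \S\S~7 and 8, its simplices are viewed as non-empty
sets of vertices. The \emph{distance} between two simplices is the least number
of edges in a path joining them.

\begin{claim}[7.1. Lemma.]
There is a filtered function $\Phi\colon P(L)\to\Rl{P(L)}$ such that, for
$c\in Z(L)$, the ensemble $\Phi(c)$ lies in $\Rl{Z(L)}$, has mass $1$, and has
the following properties.

\textup{(1)} If $c(\sigma)=1$ for all simplices $\sigma$ containing the base
vertex, then $\Phi(c)$ consists of maps homotopic to $c$.

\textup{(2)} The restriction of $\Phi(c)$ to a subcomplex $T$ (unbased) depends
only on the values of $c$ on the simplices that meet $T$.

\textup{(3)} If simplices $\tau_1,\dots,\tau_k$ are at pairwise distances at
least $4$, then the projection of $\Phi(c)$ to $\prod_iB_{\dim\tau_i}$ is
$\lambda(c(\tau_1))\otimes\dots\otimes\lambda(c(\tau_k))$.
\end{claim}

The extension operators below, and their use together with M\"obius inversion,
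are taken from \cite[\S~9]{str}. Property (3) is akin to the fissility of
\cite{strong}.

\begin{demo}[Proof.]
Let $\Gamma'$ be the group of unbased simplicial maps $L\to E$. It is a
subgroup of $\tilde P=\prod_\tau E_{\dim\tau}$. For a simplex $\rho$ and
$x\in E_{\dim\rho}$, define $\ext_\rho(x)\in\Gamma'$ as follows. On the faces
of $\rho$, it is given by $x$. On the other simplices, it is given by the
boundary fillers of Lemma~4.1, in the order of increasing dimension. Then
$\ext_\rho$ is a word map to $\tilde P$. For $\rho=\varnothing$, any expression
$\ext_\rho(\dots)$ means $1$. Induction over the faces of a simplex $\tau$
shows that
\begin{equation}\label{ext}
\ext_\rho(x)|_\tau=\ext_{\rho\cap\tau}(x|_{\rho\cap\tau})|_\tau.
\end{equation}

For $c\in P(L)$ and a simplex $\sigma$, put
$$
\eta_\sigma(c)=\sum_{\varnothing\subseteq\rho\subseteq\sigma}
(-1)^{|\sigma\setminus\rho|}\ext_\rho(\xi(c(\rho)))\in\Rl{\Gamma'}.
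$$
This ensemble has mass $0$. By \eqref{ext}, the maps occurring in it equal $1$
on all simplices disjoint from $\sigma$. Hence it restricts to zero on any
subcomplex disjoint from $\sigma$. For $c\in Z(L)$, we also have
\begin{equation}\label{eta}
\eta_\sigma(c)|_\tau=0\ \text{ if }\sigma\not\subseteq\tau,
\qquad
1+\sum_{\varnothing\ne\sigma\subseteq\tau}\eta_\sigma(c)|_\tau=\xi(c(\tau)).
\end{equation}
Indeed, $\xi$ commutes with the face operators. So, by \eqref{ext}, the terms
$\rho$ and $\rho\cup\{v\}$ cancel on $\tau$ for a fixed vertex
$v\in\sigma\setminus\tau$. The second equality is M\"obius inversion.

Call a set $\mathcal S$ of simplices \emph{sparse} if no simplex of $L$ meets
two of its members, that is, if their pairwise distances are at least $2$. The
empty set is sparse. The elements $\eta_\sigma(c)$, $\sigma\in\mathcal S$, then
commute. Put
$$
\Xi(c)=\sum_{\mathcal S\text{ sparse}}\ \prod_{\sigma\in\mathcal S}
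\eta_\sigma(c),\qquad
\Phi(c)=\Xi(c)\cdot c.
$$
By Lemma~3.1, the functions $\Xi\colon P(L)\to\Rl{\tilde P}$ and $\Phi$ are
filtered. Their values have mass $1$. Let $c\in Z(L)$. Since $\Gamma'$
preserves $Z(L)$, we have $\Phi(c)\in\Rl{Z(L)}$.

(1) If $\sigma$ contains the base vertex, then $\eta_\sigma(c)=0$, because
$\xi(1)=1$. For the other $\sigma$, we have $\eta_\sigma(c)\in\Rl{\Gamma(L)}$.
Apply Lemma~4.2(a).

(2) Restriction to $T$ is a ring homomorphism on $\Rl{\Gamma'}$. It kills
$\eta_\sigma(c)$ unless $\sigma$ meets $T$, and $\eta_\sigma(c)$ depends only
on $c(\sigma)$.

(3) Restrict to the union of the closed simplices $\tau_i$. Only those
$\mathcal S$ contribute each of whose members meets some $\tau_i$. Simplices
that meet different $\tau_i$ are at distance at least $2$. So such a sparse set
is an arbitrary choice, for each $i$, of at most one simplex meeting $\tau_i$.
If $\sigma$ meets $\tau_i$, the maps occurring in $\eta_\sigma(c)$ equal $1$ on
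all $\tau_j$, $j\ne i$. Thus, by \eqref{eta}, the restriction of $\Xi(c)$ is
$$
\bigotimes_i\Big(1+\sum_{\sigma\cap\tau_i\ne\varnothing}
\eta_\sigma(c)|_{\tau_i}\Big)=\bigotimes_i\xi(c(\tau_i)).
$$
It remains to let it act on $(c(\tau_1),\dots,c(\tau_k))$.
\qed
\end{demo}


\head{\S~8. From the ideal $I^{r+1}$ to null ensembles}

\begin{claim}[8.1.]
Let $K$ be a polyhedron, $c_i\in Z(K)$, and $\sum n_ic_i\in I(P(K))^{r+1}$.
Then there are ensembles $A_i$ of mass $1$, consisting of maps $|K|\to|B|$
homotopic to $|c_i|$, such that $\sum n_iA_i$ is $r$-null.
\end{claim}

\begin{demo}[Proof.]
For $k=0,\dots,r$, we construct a subdivision $K_k$ of $K$, with some order of
the vertices, and ensembles $A_i^k\in\Rl{Z(K_k)}$ of mass $1$, consisting of
maps whose realizations are homotopic to $|c_i|$. The sum $A^k=\sum n_iA_i^k$
will lie in $I(P(K_k))^{r+1}$ and will restrict to zero on each union of at
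most $k$ closed simplices. Then the realizations of the $A_i^r$ are as
required. Put $K_0=K$ and $A_i^0=c_i$; the last condition says here that $A^0$
has mass $0$.

Take $1\le k\le r$. Let $d=\dim K$. Choose a subdivision $L$ of $K_{k-1}$ so
fine that the barycentric coordinates of $K_{k-1}$ change by less than
$1/(5(d+1))$ along each edge of $L$. For a vertex $w$ of $L$, let $e(w)$ be a
vertex of $K_{k-1}$ whose coordinate at $w$ is the largest, and thus is at
least $1/(d+1)$. Then
\begin{itemize}
\item[$(*)$] $e$ sends all vertices at distance at most $5$ from $w$ to
vertices of the carrier of $w$ in $K_{k-1}$.
\end{itemize}
Order the vertices of $L$ so that $e$ is monotone. By $(*)$, it is a simplicial
map $L\to K_{k-1}$ approximating the identity, and it sends the star of the
base vertex to the base vertex. Put
$$
K_k=L,\qquad A_i^k=\Phi(e^*A_i^{k-1}),
$$
where $e^*c=c\circ e$. By Lemma~7.1(1), the $A_i^k$ consist of maps of the
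required classes. Their masses are $1$. The function $e^*$ extends to a word
map $P(K_{k-1})\to P(L)$, and $\Phi$ is filtered. Hence $A^k\in I(P(L))^{r+1}$.

Let $T$ be the union of closed simplices $\tau_1,\dots,\tau_k$ of $L$, not
necessarily distinct. We check that $A^k|_T=0$.

\emph{Case 1: two of the $\tau_i$ are at distance at most $3$.} All simplices
that meet these two have their vertices within distance $5$ of one vertex. The
same holds for the simplices that meet any one of the remaining $\tau_i$. By
$(*)$ and Lemma~7.1(2), $\Phi(e^*c)|_T$ depends only on the restriction of $c$
to a fixed union of at most $k-1$ closed simplices of $K_{k-1}$. The ensemble
$A^{k-1}$ restricts to zero on this union. So $A^k|_T=0$.

\emph{Case 2: all the distances are at least $4$.} By Lemma~7.1(3), $A^k|_T$ is
the image under $\lambda^{\otimes k}$ of the projection of $e^*A^{k-1}$ to
$\prod_iB_{\dim\tau_i}$. This projection lies in the $(r+1)$th power of the
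augmentation ideal. Since $k\le r$, formula \eqref{prod} shows that it is a sum
of tensors each of which has a factor in some $I(B_{\dim\tau_i})^2$. By
Lemma~6.2, $\lambda^{\otimes k}$ kills them.
\qed
\end{demo}

\subhead{Proof of Theorem~1.4.}
``If'' is Corollary~5.2. Conversely, let $\ord_Rf\le r$. Applying the
definition of order to the ensemble $\sum n_iA_i$ of claim~8.1, we get
$\sum n_if([c_i])=0$.
\qed

\subhead{Proof of Theorem~1.5(a).}
We may assume that $X=|K|$ for a polyhedron $K$. By Lemma~4.2, $u_1$ and $u_2$
have representatives $c_1\equiv c_2\pmod{D_{r+1}}$. Then
$c_1-c_2\in I(P(K))^{r+1}$, and Theorem~1.4 applies.
\qed


\head{\S~9. Difference invariants}

Let $X=|K|$, where $K$ is any simplicial set. Fix $a\in Z(K)$ and put $u=[a]$.
By \eqref{act}, elements $g\in\Gamma(K)$ act on $P(K)$ by two-sided
translations. Hence
\begin{equation}\label{unip}
(g-1)\cdot J^k\subseteq J^{k+1}.
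\end{equation}
For $j\ge1$, let $\Gamma_j\subseteq\Gamma(K)$ be the stabilizer of $a$ modulo
$D_j$. By \eqref{unip}, the function
$$
\Gamma_j\to J^j/J^{j+1},\qquad g\mapsto(g-1)\cdot a,
$$
is a homomorphism. Let $M_j$ be its image and $V_j$ be its cokernel.

Let $U_j\subseteq[X,Y]$ consist of the classes that have the same image in
$[X,Y_{j-1}]$ as $u$; thus $U_1=[X,Y]$. Such a class has a representative
$c\equiv a\pmod{D_j}$. Define
$$
f_j\colon U_j\to V_j,\qquad f_j([c])=c-a.
$$
Any other such representative is $g\cdot c$ with $g\in\Gamma_j$, and
$g\cdot c-a=g\cdot(c-a)+(g-1)\cdot a$. So $f_j$ is well defined, by
\eqref{unip}. By Lemma~4.2, $f_j(v)$ depends only on the image of $v$ in
$[X,Y_j]$. Moreover, $f_j([c])=0$ means that $c\equiv g\cdot a\pmod{D_{j+1}}$
for some $g$. Thus
\begin{equation}\label{zero}
f_j^{-1}(0)=U_{j+1}.
\end{equation}

\begin{claim}[9.1. Lemma.]
The function $c\mapsto f_m([c])$ on $\{c\in Z(K):[c]\in U_m\}$ has weight at
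most $2^{m-1}$.
\end{claim}

We eliminate coordinates level by level, as is done in \cite[\S~8]{cir} for
subgroups of a free nilpotent group.

\begin{demo}[Proof.]
Fix a finite subset $S$ of the domain. For $j=1,\dots,m-1$, we construct a
finite ordered set $\Lambda_j$ and, for $\alpha\in\Lambda_j$, elements
$g_\alpha\in\Gamma_j$ and functions $t_\alpha\colon S\to R$ of weight at most
$2^{j-1}$ such that the products
$$
h_j(c)=\prod_{\alpha\in\Lambda_1}g_\alpha^{t_\alpha(c)}\cdots
\prod_{\alpha\in\Lambda_j}g_\alpha^{t_\alpha(c)}
$$
satisfy $h_j(c)\cdot a\equiv c\pmod{D_{j+1}}$. For $R=\Z_p$, the exponents are
taken in $\{0,\dots,p-1\}$. Put $h_0=1$.

Suppose that $1\le j\le m$ and $h_{j-1}$ is constructed. Put
$$
z_j(c)=c-h_{j-1}(c)\cdot a\in J^j/J^{j+1},\qquad c\in S.
$$
By \eqref{unip}, $z_j(c)=h_{j-1}(c)^{-1}\cdot c-a$. So $z_j(c)$ represents
$f_j([c])$.

We claim that $z_j$ has weight at most $2^{j-1}$. Compute in
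$\Rl{P(K)}/J^{j+1}$. The function $c\mapsto c$ has weight at most
$j\le2^{j-1}$. The operators $g_\alpha-1$ are nilpotent, so
$$
h_{j-1}(c)\cdot a=\sum_{(k_\alpha)}\
\prod_\alpha\binom{t_\alpha(c)}{k_\alpha}\,
\Big(\prod_\alpha(g_\alpha-1)^{k_\alpha}\Big)\cdot a.
$$
Put $k=\sum k_\alpha$. The term with $k=0$ is constant. In any other term, let
the last index $\alpha$ with $k_\alpha>0$ lie in $\Lambda_i$. Then
$(g_\alpha-1)\cdot a\in J^i$, and the term lies in $J^{i+k-1}$ by
\eqref{unip}. So it vanishes unless $k\le j-i+1$. In that case, by Lemma~3.3,
its coefficient has weight at most
$$
k\,2^{i-1}\le(j-i+1)\,2^{i-1}\le2^{j-1}.
$$
This proves the claim. For $j=m$, it gives the lemma.

If $j<m$, then $z_j(S)\subseteq M_j$ by \eqref{zero}. The $R$-module generated
by $z_j(S)$ is finitely generated and torsion-free. So it has a basis
$(g_\alpha-1)\cdot a$, $\alpha\in\Lambda_j$, with $g_\alpha\in\Gamma_j$. Let
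$t_\alpha(c)$ be the coordinates of $z_j(c)$; they have weight at most
$2^{j-1}$. For $g=\prod_{\alpha\in\Lambda_j}g_\alpha^{t_\alpha(c)}$, we have
$g\cdot a-a=z_j(c)$ in $J^j/J^{j+1}$. Hence
$g\cdot a\equiv h_{j-1}(c)^{-1}\cdot c\pmod{D_{j+1}}$, which is the required
property of $h_j$.
\qed
\end{demo}

\subhead{Proof of Theorem~1.5(b).}
Take $u=u_1$. There is $m\le s$ such that $u_2\in U_m\setminus U_{m+1}$. By
\eqref{zero}, $f_m(u_1)=0\ne f_m(u_2)$. By Lemma~9.1 and Corollary~5.2,
$\ord_Rf_m\le2^{m-1}$.
\qed


\head{\S~10. Deducing Theorem~1.2}

The following lemma is known; see \cite{BK} and, for the argument modulo $p$,
\cite{Qui}.

\begin{claim}[10.1. Lemma.]
Let $Y$ have only finitely many non-trivial homotopy groups. Suppose that
$R=\Z$ and $Y$ is nilpotent, or that $R=\Z_p$ and $Y$ is $p$-finite. Then, for
some free model and some $s$, the map $Y\to Y_s$ has a left homotopy inverse.
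\end{claim}

\begin{demo}[Proof.]
First, $H_q(Y;R)\to\{H_q(Y_s;R)\}_s$ is an isomorphism of pro-groups. For
$R=\Z$, this is (C). For $R=\Z_p$, use (B) to choose $G$ degreewise finitely
generated. The groups $B(G/D_kG)_n$ are then finite $p$-groups, so their
augmentation ideals are nilpotent. Hence the kernels of the epimorphisms
$$
\Rl{B(G/D_kG)}\to\Rl B/I^kB
$$
form a pro-trivial tower in each dimension. By Lemma~6.1, the projections
$\Rl B\to\Rl B/I^kB$, $k\ge2$, are weak equivalences. The assertion follows.

Consequently, $\varinjlim_sH^*(Y_s,Y;M)=0$ for each $R$-module $M$. Up to
homotopy, $Y$ is the top of a finite tower of principal fibrations over a point
with fibres $K(M,q)$, where the $M$ are $R$-modules. We extend $\id_Y$ over
$Y_s$ stage by stage along this tower. Each obstruction lies in a group
$H^{q+1}(Y_s,Y;M)$, and so vanishes after $s$ is increased.
\qed
\end{demo}

\subhead{Proof of Theorem~1.2.}
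Suppose that, for each $r$, there are $X^{(r)}$ and $Y^{(r)}$ satisfying the
assumptions and two classes in $[X^{(r)},Y^{(r)}]$ that no partial invariant of
order at most $r$ distinguishes. Let $Y$ be a CW-approximation of the product
of the $n$th Postnikov sections of all the $Y^{(r)}$. Since $c$ is common to
the factors, $Y$ is nilpotent. Take $s\ge1$ as in Lemma~10.1 and put
$r=2^{s-1}$. The functions
$$
[X^{(r)},Y^{(r)}]\to[X^{(r)},Y]\to[X^{(r)},Y_s],
$$
the first of which is induced by the inclusion of a factor, are injective. By
Theorem~1.5(b), the images of our two classes in $[X^{(r)},Y]$ are
distinguished by a partial invariant of order at most $r$. Pulling it back, we
get a contradiction.

For the last assertion, compose the invariant with a homomorphism to $\Q/\Z$
that separates its two values, and apply Lemma~2.1.
\qed

\medskip
For simply connected $Y$, the bound is explicit. By Curtis's theorem
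\cite{Cur}, $\gamma_kG$ is then $\lceil\log_2k\rceil$-connected. So, for
$n\ge2$ and $s=2^{n-2}$, the function $[X,Y]\to[X,Y_s]$ is injective, and we
can take $r=2^{s-1}$.


\head{\S~11. Deducing Theorem~1.3}

Here $R=\Z_p$, and $X=|K|$ for a polyhedron $K$.

\begin{claim}[11.1. Lemma.]
Suppose that the image of $[X,Y]$ in $[X,Y_s]$ has $N<\infty$ elements. If an
invariant $f\colon[X,Y]\to\Z_p$ factors through this image, then
$$
\Deg f\le(p-1)(2^s-1)\lceil\log_pN\rceil.
$$
\end{claim}

\begin{demo}[Proof.]
It is enough to treat the indicator function of the set $U_{s+1}$ of \S~9, for
each $u$. Put $d=\lceil\log_pN\rceil$. For $m\le s$, the invariant $f_m$ has at
most $N-1$ non-zero values. Choose $d$ linear forms on their span at random.
The probability that all the forms vanish at one of these values is at most
$(N-1)p^{-d}<1$. So there are linear forms $l_{m1},\dots,l_{md}$ on $V_m$ such
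that the common zero set of the functions $l_{mi}\circ f_m$ on $U_m$ is
$U_{m+1}$.

By Lemma~9.1 and since $R$ is a field, the function $c\mapsto l_{mi}(f_m([c]))$
extends to a function $\phi_{mi}\colon P(K)\to\Z_p$ of weight at most
$2^{m-1}$. Put
$$
\chi=\prod_{m=1}^s\prod_{i=1}^d(1-\phi_{mi}^{p-1}).
$$
If $[c]\in U_{s+1}$, then $\chi(c)=1$. If $[c]\in U_m\setminus U_{m+1}$ with
$m\le s$, then a factor with this $m$ vanishes at $c$. Thus $\chi$ represents
the indicator function on $Z(K)$. By Lemma~3.3, its weight is at most
$(p-1)(2^s-1)d$. Apply Corollary~5.2 and Lemma~2.1.
\qed
\end{demo}

\subhead{Proof of Theorem~1.3.}
(b) The set $[X,Y]$ is finite and does not change when $Y$ is replaced by its
Postnikov section of height $\dim X$. For this section, take $s$ as in
Lemma~10.1. Lemma~11.1 gives the bound with $C=(p-1)(2^s-1)$, and the bound
pulls back to $Y$.

(a) ``If'' follows from (b). Conversely, let $\Deg f\le r$. By Lemma~2.1 and
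Theorem~1.5(a), $f$ factors through $[X,Y_r]$. By Lemma~4.3, $Y_r$ is
$p$-finite.
\qed

\medskip
The bound of Lemma~11.1 is attained. Let $X$ be the wedge of $d\ge1$ circles
and $Y=K(\Z_p,1)$, so that $s=1$ and $N=p^d$. Divide each circle into $p-1$
arcs, and map each arc either to the basepoint or along a fixed generating
loop. The alternating sum of these $2^{(p-1)d}$ maps is $((p-1)d-1)$-null, since
so few points miss the interior of some arc (cf.\ \cite[Lemma~12.1]{P}).
Exactly one of the maps is null-homotopic. Hence the indicator function of the
trivial class has degree $(p-1)d$.


\head{\S~12. Deducing Theorem~1.1}

We may assume that $X=|K|$ for a polyhedron $K$. Lemma~2.1 gives
(a)$\Rightarrow$(b), and Theorem~1.2 gives (c)$\Rightarrow$(b). If (b) holds,
then, by Theorem~1.5(a) for $R=\Z$, the classes have different images in some
$[X,Y_r]$. Since $Y_r$ is nilpotent, (c) holds. So far, the assumption on
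homology has not been used.

It remains to prove (b)$\Rightarrow$(a). Replace $Y$ by the space $Y_r$ just
found, and the classes by their images. By Lemma~4.3 and (B), the new $Y$ is
nilpotent and has a degreewise finitely generated free model. For this model,
the group $P=P(K)$ is finitely generated.

By Theorem~1.2, there is an injective partial invariant
$f\colon\{u_1,u_2\}\to\Q/\Z$ of some finite order $d$. Projecting to a primary
component, we may assume that its values lie in $\Z[1/p]/\Z$ for some $p$. This
group is divisible. So, by Theorem~1.4, there is a homomorphism
$$
\phi\colon\Z\langle P\rangle/I(P)^{d+1}\to\Z[1/p]/\Z
$$
such that $\phi(c)=f(u_i)$ for all representatives $c\in Z(K)$ of $u_i$,
$i=1,2$. The domain of $\phi$ is a finitely generated abelian group. Hence, for
some $k$, $\phi$ factors through the finite ring
$\Z\langle P\rangle/(I(P)^{d+1},p^k)$. The image $\bar I$ of $I(P)$ in this
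ring is a nilpotent ideal of $p$-power order. So the image $\bar P$ of $P$,
being a subgroup of $1+\bar I$, is a finite $p$-group. No representative of
$u_1$ has the same image in $\bar P$ as a representative of $u_2$.

Now let $R=\Z_p$. We have $I(\bar P)^{s+1}=0$ for some $s$. Thus elements of
$P$ that are congruent modulo $D_{s+1}$ have the same image in $\bar P$. By
Lemma~4.2, $u_1$ and $u_2$ have different images in $[X,Y_s]$. This set is
finite by Lemma~4.3. Choose a function $[X,Y_s]\to\Z_p$ that separates the two
images. By Lemma~11.1, the induced invariant $[X,Y]\to\Z_p$ has finite degree.
\qed


\head{\S~13. The examples}

\subhead{Maps of the torus.}
We prove claim~1.6. Let $R=\Z$, $T=S^1\times S^1$ and $r=2m-2$.

\begin{demo}[The space $Y$.]
Let $W$ be the rational vector space with a basis $e_0,\dots,e_m$. Let
$\mathfrak n$ be the Lie algebra spanned by the matrix units $e_i\mapsto e_j$,
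$i<j$, and $\zeta\in\mathfrak n$ be the unit $e_0\mapsto e_m$, which is
central. Let $W'$, $e_i'$, $\mathfrak n'$, $\zeta'$ be a second copy of these
data. The algebra $\mathfrak g=\mathfrak n\oplus\mathfrak n'$ acts on
$$
\mathfrak c=(W\oplus W')/\Q(e_m+e_m').
$$
Define $\partial\colon\mathfrak c\to\mathfrak g$ by $\partial e_0=\zeta'$,
$\partial e_0'=\zeta$ and $\partial e_i=\partial e_i'=0$, $i>0$. Put
$[v,v']=(\partial v)v'$ for $v,v'\in\mathfrak c$. The only non-zero brackets of
basis vectors are $[e_0',e_0]=e_m=-[e_0,e_0']$. The subspace
$\mathfrak g\mathfrak c$ is central in $\mathfrak c$ and is killed by
$\partial$, the image of $\partial$ is central in $\mathfrak g$, and
$\mathfrak ge_m=0$. It follows that $\partial$ is a crossed module of Lie
algebras.

Its nerve is a simplicial Lie algebra $\mathfrak h$ with
$\mathfrak h_0=\mathfrak g$, $\mathfrak h_1=\mathfrak c\rtimes\mathfrak g$ and
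$\mathfrak h_n\subseteq\mathfrak h_1^n$, $n\ge1$. Give $e_i$ and $e_i'$ the
degree $i+1$, and the matrix units the degrees $j-i$. All degrees lie between
$1$ and $m+1$, and the degree of a bracket is at least the sum of the degrees.
So all $\mathfrak h_n$ are nilpotent of class at most $m+1$. The
Campbell--Hausdorff formula gives a simplicial group $H=\exp\mathfrak h$ with
$\gamma_{m+2}H=1$ and with the Moore complex
$\exp\mathfrak c\to\exp\mathfrak g$. Put $Y=|BH|$. The boundary homomorphism
$\pi_2(Y,|BH_0|)\to\pi_1(|BH_0|)$ is isomorphic to this Moore complex.
\end{demo}

\begin{demo}[The map $b$.]
The commuting elements $\exp\zeta,\exp\zeta'\in H_0$ define a map
$b\colon T\to|BH_0|\subseteq Y$. The images of the two circles of $T$ bound the
discs $z=\exp e_0'$ and $z'=\exp e_0$. So $b$ extends to $T$ with two discs
attached, which is homotopy equivalent to $S^2$. Since the $2$-cell of $T$ goes
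to $|BH_0|$, the resulting element of $\pi_2(Y)$ has the image
$[z,z']^{\pm1}=\exp(\pm e_m)\ne1$ in $\pi_2(Y,|BH_0|)$. Thus the lift of $b$ to
the universal cover of $Y$ is non-zero on $H_2$, and $b$ is not null-homotopic.

A free model $G$ of $Y$ admits a weak equivalence $G\to H$, which factors
through $G/\gamma_{m+2}G$. Hence $b$ is not null-homotopic in $Y_{m+1}$ either.
\end{demo}

\begin{demo}[The similarity.]
Let $F$ and $F'$ be free groups of rank $m$. Map them to $\exp\mathfrak n$ and
$\exp\mathfrak n'$ by sending the generators to the exponentials of the matrix
units of degree $1$. There are $w\in\gamma_mF$ and $w'\in\gamma_mF'$ that go to
$\exp\zeta$ and $\exp\zeta'$. Let $\tilde Y=K(F\times F',1)$ be the product of
two wedges of circles. For $\epsilon,\delta\in\{0,1\}$, let
$b_{\epsilon\delta}\colon T\to\tilde Y$ be given by $w^\epsilon$ and
$w'^\delta$. The map $\tilde Y\to Y$ takes $b_{11}$ to the class of $b$, and
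the other three maps to null-homotopic ones. Triangulate $T$ as $|K|$. By
claim~8.1, it suffices to find simplicial representatives $c_{\epsilon\delta}$
of the $b_{\epsilon\delta}$ such that
\begin{equation}\label{four}
c_{11}-c_{10}-c_{01}+c_{00}\in I(P(K))^{r+1}.
\end{equation}

From here on, $G$ is the free model of $\tilde Y$ given by (B), so $G_0=F*F'$.
Let $Q_j=d_1(\ker d_0\cap\gamma_jG_1)$ be the kernel of
$\gamma_jG_0\to\pi_0(\gamma_jG)$. These subgroups are normal in $G_0$, and
$[Q_j,\gamma_iG_0]\subseteq Q_{i+j}$, as one sees using $s_0$. Also
$[F,F']\subseteq Q_1$. The three subgroups lemma gives
$[\gamma_iF,\gamma_jF']\subseteq Q_{i+j-1}$ by induction on $i+j$. In
particular, $[w,w']\in Q_{r+1}$.

Put $N=G/\gamma_{r+1}G$. Since $w$ and $w'$ commute in $N_0$, we have the
homomorphisms $\Z^2\to N_0$, $(i,j)\mapsto w^{\epsilon i}w'^{\delta j}$. Fix a
simplicial map $K\to B\Z^2$ that induces the standard isomorphism on $\pi_1$,
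and let $\bar c_{\epsilon\delta}\colon K\to BN$ be the resulting compositions.
Then $\bar c_{\epsilon\delta}$ represents the image of $b_{\epsilon\delta}$.
This is clear unless $\epsilon=\delta=1$. In that case, lift $\bar c_{11}$ to
$\tilde Y$ over $S^1\vee S^1$ by means of $w$ and $w'$. The homotopy fibre of
$BG\to BN$ is $B\gamma_{r+1}G$, and the obstruction to extending the lift over
$T$ is the class of $[w,w']$ in $\pi_0(\gamma_{r+1}G)$, which is trivial. Since
$\tilde Y$ is aspherical, the extended lift is homotopic to $b_{11}$.

By Lemma~4.2(b), there are representatives $c_{\epsilon\delta}$ with the
reductions $\bar c_{\epsilon\delta}$. Then
$c_{\epsilon\delta}\equiv x^\epsilon x'^\delta\pmod{D_{r+1}}$ for certain
$x,x'\in P(K)$ whose coordinates are degeneracies of powers of $w$ and $w'$,
respectively. Modulo $I(P(K))^{r+1}$, the ensemble in \eqref{four} thus equals
$(x-1)(x'-1)$, which lies in $I(P(K))^{2m}\subseteq I(P(K))^{r+1}$.
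\qed
\end{demo}

\subhead{Maps $S^6\to\mathbb RP^2$.}
We prove claim~1.7. Suppose that an element $u$ of order $3$ is distinguished
from zero. By Theorems 1.1 and 1.3(a), there is a map $h$ of $\mathbb RP^2$ to
a $p$-finite complex such that $h_*(u)\ne0$. Then $p=3$. Since
$\tilde H^*(\mathbb RP^2;\Z_3)=0$, obstruction theory shows that $h$ is
null-homotopic, a contradiction.
\qed


\end{document}
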